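\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Slow motion and escape rates for reflected McKean-Vlasov equations without confinement}
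\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the granular media equation with a convex interaction potential $W$ and no external potential, in a convex domain with a reflecting boundary. The boundary sets the solution in a metastable translation, whose path and speed we determine in every dimension. As the temperature $\e$ vanishes, the barycentre at time $e^{s/\e}$ converges to Moreau's sweeping process for the domain eroded by $\{W\le s\}$. At fixed temperature, for $W$ homogeneous of degree $p$ and a domain containing an open cone, every solution escapes to distance of order $(\log t)^{1/p}$, with an explicit direction and constant.

For uniformly convex $W$ with bounded Hessian we also obtain the law of motion with its prefactor, and the exponential threshold on the number of particles for uniform-in-time propagation of chaos. Below the threshold, the barycentre of the particles is asymptotically distributed as a Brownian motion reflected in an eroded domain.
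\end{abstract}

\textbf{Keywords:} reflected McKean-Vlasov equations, granular media equation, metastability, sweeping process, propagation of chaos

\textbf{MSC 2020 subject classifications:} Primary 35B40, 60K35; secondary 35Q84, 49Q22, 60J60

\section{Introduction}

This article concerns the long-time behaviour of a cloud of diffusing particles which attract each other and are kept inside a convex set $\cD\subset\bR^d$ by reflection. No external force acts on them. Such dynamics are used to describe heated granular media and biological swarms in a habitat with walls. A typical particle solves the \textit{reflected McKean-Vlasov equation}
\begin{equation}\label{eq:SDE}
\begin{split}
X_t&=X_0-\int_0^t\nabla W*\mu_u(X_u)\,du+\sqrt{2\e}\,B_t-k_t,\qquad \mu_t=\mathrm{Law}(X_t),\\
k_t&=\int_0^t\n_u\,d|k|_u,\qquad |k|_t=\int_0^t\mathbf 1_{\partial\cD}(X_u)\,d|k|_u,
\end{split}
\end{equation}
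where $W$ is even and convex, $\e>0$ is the temperature, $B$ is a Brownian motion and $\n_u$ is an outward unit normal at $X_u$. Its law solves the \textit{granular media equation} with a no-flux condition,
\begin{equation}\label{eq:PDE}
\partial_t\mu=\nabla\cdot\big(\e\nabla\mu+\mu\nabla W*\mu\big)\ \text{ in }\cD,\qquad
\big\langle\e\nabla\mu+\mu\nabla W*\mu,\n\big\rangle=0\ \text{ on }\partial\cD,
\end{equation}
and the underlying particle system is
\begin{equation}\label{eq:PS}
X^{i}_t=X^i_0-\frac1N\sum_{j=1}^N\int_0^t\nabla W(X^i_u-X^j_u)\,du+\sqrt{2\e}\,B^i_t-k^i_t,\qquad 1\le i\le N.
\end{equation}

Reflection in convex sets goes back to \cite{Tan}. Wellposedness and propagation of chaos on bounded time intervals are proved in \cite{Szn} for smooth bounded domains, and in \cite{ADRST} for general convex domains and forces of polynomial growth. The approximation of the wall by a steep potential is quantified in \cite{SKC}.

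In the whole space the long-time behaviour is classical. The barycentre $\bar\mu_t$ is conserved and, under suitable convexity conditions, $\mu_t$ relaxes to the steady state with that barycentre; see \cite{BRV,CMV,Mal,CGM,BGG,DEGS}. These works rely on the conservation law or on a confining potential. Neither is available for \eqref{eq:PDE}, where formally
\[
\frac{d}{dt}\bar\mu_t=-\e\int_{\partial\cD}\mu_t(x)\,\n(x)\,dS(x).
\]
Messenger and Fetecau \cite{MF} found that in domains without enough symmetry the boundary causes a \textit{metastable translation} of the swarm, so that the free energy may have no minimiser unless an external force is added. Their analysis concerns critical points of the energy. It leaves the dynamical problem, which is our subject: where does the swarm go, and how fast?

\subsubsection*{Metastability and slow motion}

One case is well known. For $d=1$ and $W(x)=|x|$ the distribution function of $\mu_t$ solves a viscous Burgers equation, and the translation is the exponentially slow motion of a shock in an interval \cite{KK,RW,MS}. Exponentially slow motion of interfaces has been studied through invariant manifolds and spectral estimates \cite{CP,AF}, and through energy arguments \cite{BK,OR}, which bound the speed from above. For aggregation equations, \cite{EK} describes by formal asymptotics another slow mechanism, the exchange of mass between two clusters.

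On the probabilistic side, Kramers' law for the exit-time of a self-stabilizing diffusion is proved in \cite{HIP}, and with reflection in \cite{ADRST}. There a confining drift holds the law near a fixed Dirac mass. Without confinement, the rare visits to the boundary accumulate and move the law on the same exponential time scale as the visits themselves.

Finite particle systems have their own slow dynamics. For plane rotators, the centre of synchronisation diffuses over times of order $N$ \cite{BGP}, and exponential time thresholds for propagation of chaos on the circle are obtained in \cite{Ban}. In \eqref{eq:PS} a diffusion of the first kind competes with the push of the boundary.

\subsubsection*{Contributions and method}

All the results are expressed through the eroded domains
\[
\cD_s=\big\{z:\ z+\{W\le s\}\subset\cD\big\},\qquad s_*=\sup\{s:\cD_s\neq\emptyset\}.
\]
We obtain (i) the path and the time scale of the translation, (ii) a law of motion which includes the prefactor, and (iii) the number of particles needed for \eqref{eq:PS} to follow this motion.

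Concerning (i), Theorem \ref{thm:main} shows that at time $e^{s/\e}$, $s<s_*$, the law is close to a Dirac mass at the point $\gamma(s)$ pushed along by the shrinking sets $\cD_s$. When $W=w(|\cdot|)$, the swarm follows the steepest ascent of the distance to the boundary, including along the medial axis, and reaches an incentre at a time of logarithmic order $w(\text{inradius})/\e$. The domain may be unbounded and have corners. The potential need not be smooth or strictly convex, and every power $|x|^p$, $p\ge1$, is allowed. At fixed temperature, Theorem \ref{thm:escape} gives the escape rate and direction for every initial law with a second moment. We know of no earlier determination of the path or the speed in dimension $d\geq2$, or for general $W$ in dimension one.

Concerning (ii), Theorem \ref{thm:sharp} shows that the solution is a rigid translate of the whole-space steady state, moved by an explicit gradient flow in $\bR^d$, up to an error which is exponentially small at low temperature.

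Concerning (iii), let $\cD$ be bounded and $\e\log N\to a>0$. By Theorem \ref{thm:chaos}, chaos propagates uniformly in time if $a\ge s_*$ and $\cD_{s_*}$ is a point. It fails to do so if $a<s_*$, and we identify the limiting law of the barycentre in that case.

The proofs avoid linearisation and boundary estimates. The least free energy of a measure on $\cD$ with barycentre on $\partial\cD_s$ exceeds the whole-space minimum by about $e^{-s/\e}$. We insert this static fact in the evolution variational inequality of \cite{AGS}. It forces the limiting barycentre to lie in $\cD_s$ at logarithmic time $s$, and never to have moved away from any point of $\cD_s$. Exactly one path has these two properties. When $\cD_{s_*}$ has more than one point, a still slower motion can take place inside it, and we do not describe that motion.

\medskip
\textit{Outline.} Section \ref{sec:prelim} sets the notation and introduces the gradient flow and the sweeping process. Section \ref{sec:static} contains the static estimates. Items (i), (ii) and (iii) are proved in Sections \ref{sec:slow}, \ref{sec:sharp} and \ref{sec:chaos}. Two auxiliary proofs are in the appendices.

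\section{Preliminaries}\label{sec:prelim}

We write $\bB_r$ for the closed ball of radius $r$ centred at $0$, $|A|$ for the Lebesgue measure of $A$, and $d_H$ for the Hausdorff distance. Constants $c,C>0$ may change from line to line and do not depend on $\e\in(0,1]$ or on $N$. Unless stated otherwise, $o(1)$ refers to $\e\to0$.

Let $\cP_2(A)$ be the set of probability measures on $A$ with a finite second moment, equipped with the quadratic Wasserstein distance $\bW$. We denote by $\bar\mu$ the barycentre of $\mu$, by $\Var(\mu)=\int|x-\bar\mu|^2d\mu$ its variance and by $\mu^z$ its translate by $z$. Thus
\begin{equation}\label{eq:dirac}
\bW(\mu,\delta_z)^2=\Var(\mu)+|\bar\mu-z|^2 .
\end{equation}
We identify absolutely continuous measures with their densities. The entropy is $H(\mu)=\int\mu\log\mu$, with $H(\mu)=\infty$ if $\mu$ has no density, and $H(\mu|\pi)$ is the relative entropy. If $\pi\propto e^{-\varphi}$ is a probability on $\bR^n$ with $\nabla^2\varphi\ge\ell>0$, then (see \cite{BGL})
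\begin{equation}\label{eq:BE}
\Var(\pi)\le\frac n\ell,\qquad \bW(\mu,\pi)^2\le\frac2\ell H(\mu|\pi),\qquad H(\mu|\pi)\le\frac1{2\ell}\int\Big|\nabla\log\frac{\mu}{\pi}\Big|^2d\mu .
\end{equation}

The next assumption is in force in the whole paper.

\begin{assumption}\label{ass:main}
The set $\cD\subsetneq\bR^d$ is closed and convex with non-empty interior. The function $W:\bR^d\to[0,\infty)$ is even, convex, vanishes exactly at $0$, and satisfies the doubling condition $W(x+y)\le C(1+W(x)+W(y))$.
\end{assumption}

By convexity, $W(x)\ge c|x|-C$.

\subsubsection*{Free energy and gradient flows}

\begin{defn}
The \emph{interaction energy} and the \emph{free energy} are
\[
I(\mu)=\frac12\iint W(x-y)\,d\mu(x)d\mu(y),\qquad \cF_\e(\mu)=\e H(\mu)+I(\mu),\qquad \cF_0=I.
\]
\end{defn}

\begin{theorem}[{\cite[Theorems 4.0.4 and 11.2.1, Section 9.3]{AGS}, \cite{ASZ}}]\label{thm:AGS}
Let $A\subset\bR^n$ be closed and convex with non-empty interior, let $\e\ge0$, let $V_1,V_2:\bR^n\to[0,\infty)$ be convex, and set $G(\mu)=\e H(\mu)+\int V_1d\mu+\frac12\int V_2*\mu\,d\mu$. For each $\mu_0\in\cP_2(A)$ there is a continuous curve $(\mu_t)_{t\ge0}$ in $\cP_2(A)$, the \emph{gradient flow} of $G$, such that $G(\mu_t)$ is finite and non-increasing for $t>0$ and
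\begin{equation}\label{eq:EVI}
\bW(\mu_t,\nu)^2-\bW(\mu_u,\nu)^2\le2(t-u)\big(G(\nu)-G(\mu_t)\big)\qquad\text{for }0\le u<t,\ \nu\in\cP_2(A).
\end{equation}
The distance between two gradient flows is non-increasing. The measure $\mu_t$ is the limit, as $j\to\infty$, of $j$ iterations of the map $\mu\mapsto\operatorname{argmin}_{\cP_2(A)}\{G+\frac j{2t}\bW(\mu,\cdot)^2\}$ started at $\mu_0$.

If $A$ is bounded, $\e>0$, $V_2=0$ and $\nabla V_1$ is locally Lipschitz, then $\mu_t$ is the law of the diffusion with generator $\e\Delta-\langle\nabla V_1,\nabla\rangle$ and normal reflection in $A$.
\end{theorem}

By the \emph{solution} of \eqref{eq:PDE} we mean the gradient flow of $\cF_\e$ in $\cP_2(\cD)$. Proposition \ref{prop:ident} identifies it with the law of \eqref{eq:SDE} under the usual regularity conditions.

We compare curves through the following telescoping argument, familiar from error estimates for gradient flows \cite{NSV}.

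\begin{lemma}\label{lem:compare}
Let $(y_t)$ be a continuous curve in a metric space which satisfies \eqref{eq:EVI} for a function $G$, with the distance $\mathsf d$ in place of $\bW$. Let $t_0<\dots<t_n$ with $G(y_{t_0})<\infty$, and $h_k=t_{k+1}-t_k$. If the points $x_0,\dots,x_n$ satisfy
\[
\mathsf d(x_{k+1},y_{t_k})^2-\mathsf d(x_k,y_{t_k})^2\le2h_k\big(G(y_{t_k})-G(x_{k+1})\big)+r_k,
\]
then
\[
\mathsf d(x_n,y_{t_n})^2\le\mathsf d(x_0,y_{t_0})^2+\sum_{k<n}2h_k\big(G(y_{t_k})-G(y_{t_{k+1}})\big)+\sum_{k<n}r_k .
\]
In particular, a family $(x_t)$ with $x_0=y_0$ which satisfies \eqref{eq:EVI} at the rational multiples of some $\tau>0$ has $x_\tau=y_\tau$.
\end{lemma}

\begin{proof}
Add \eqref{eq:EVI} for $y$ on $[t_k,t_{k+1}]$, tested against $x_{k+1}$, and sum over $k$. For the last claim, compare $x_{k\tau/n}$ with $y_{\eta+k\tau/n}$, and let $n\to\infty$ and then $\eta\downarrow0$.
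\end{proof}

\subsubsection*{Eroded domains and the sweeping process}

\begin{defn}
For $s\ge0$ let $K_s=\{W\le s\}$ and $\cD_s=\{z:z+K_s\subset\cD\}$. Let $s_*=\sup\{s:\cD_s\ne\emptyset\}\in(0,\infty]$. If $\cD$ is bounded, the points of the non-empty set $\cD_{s_*}=\bigcap_{s<s_*}\cD_s$ are the \emph{centres} of $\cD$.
\end{defn}

The sets $\cD_s$ are closed, convex and decreasing, and $\cD_0=\cD$. For $u<s$ there is $r>0$ with $K_u+\bB_r\subset K_s$, hence $\cD_s+\bB_r\subset\cD_u$. So $\cD_u$ has non-empty interior for $u<s_*$. For radial $W$ the centres are those of the largest inscribed balls. Strictly convex bodies and simplices have a single centre.

\begin{defn}\label{def:sweep}
Let $0\in J\subset[0,s_*)$. A map $\gamma:J\to\bR^d$ is a \emph{sweeping path} from $x_0\in\cD$ if $\gamma(0)=x_0$ and, for all $u\le s$ in $J$,
\[
\gamma(s)\in\cD_s\qquad\text{and}\qquad|\gamma(s)-z|\le|\gamma(u)-z|\quad\text{for all }z\in\cD_s .
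\]
\end{defn}

This is a derivative-free form of the sweeping process of Moreau \cite{Mor}. Closely related metric descriptions of steepest descent curves appear in \cite{DLS,LMV}.

\begin{lemma}\label{lem:sweep}
\begin{enumerate}[(a)]
\item The map $s\mapsto K_s$ is $d_H$-continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Let $z+\bB_r\subset\cD_S$, $u\le s\le S$ and $x\in\cD_u$. Then $(1-\theta)x+\theta z\in\cD_s$ whenever $d_H(K_u,K_s)/r\le\theta\le1$, and
\begin{equation}\label{eq:dist}
\dist(x,\cD_s)\le r^{-1}|x-z|\,d_H(K_u,K_s).
\end{equation}
\item From each $x_0\in\cD$ there is exactly one sweeping path $\gamma$ on $[0,s_*)$. It is continuous, locally Lipschitz on $(0,s_*)$ and $1$-Lipschitz in $x_0$. For almost every $s$, the vector $-\dot\gamma(s)$ lies in the normal cone to $\cD_s$ at $\gamma(s)$. Any sweeping path from $x_0$ on the dyadic rationals of an interval $[0,S)$ is a restriction of $\gamma$.
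\end{enumerate}
\end{lemma}

See Appendix \ref{app:sweep} for the proof.

\section{The energy cost of the boundary}\label{sec:static}

Let $e_\e$ be the infimum of $\cF_\e$ over $\cP_2(\bR^d)$, and call $\cE_\e=\cF_\e-e_\e\ge0$ the \emph{excess energy}. In this section we bound the excess energy of measures carried by $\cD$. The upper bound comes from truncating the whole-space minimiser. The lower bound comes from moving a small amount of mass out of $\cD$.

\subsection{The free profile}

Let $\mu$ have a finite first moment. Jensen's inequality gives $\int W(x-\bar\mu)\,d\mu\le2I(\mu)$. The entropy of $\mu$ relative to the probability proportional to $e^{-W(\cdot-\bar\mu)/4\e}$ is non-negative, so $-\e H(\mu)\le\frac12I(\mu)+C\e$. Hence
\begin{equation}\label{eq:coercive}
\int W(x-\bar\mu)\,d\mu\le2I(\mu)\le4\cF_\e(\mu)+C\e .
\end{equation}
Given $R,\eta>0$, we have $W(x-y)\le W(x)+\eta+C_{R,\eta}W(y)$ for $|x|\le R$ and all $y$. This follows from uniform continuity when $y$ is small, and from the doubling condition otherwise. Therefore
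\begin{equation}\label{eq:conv}
W*\mu(x)\le W(x-\bar\mu)+\eta+2C_{R,\eta}I(\mu)\qquad\text{for }|x-\bar\mu|\le R .
\end{equation}

The existence of minimisers is known (see \cite{CDPa}). We recall the argument along with the bounds we need.

\begin{lemma}\label{lem:profile}
For $\e\in(0,1]$ the infimum $e_\e$ is attained at a centred density $\rho_\e=Z_\e^{-1}e^{-W*\rho_\e/\e}$. We have $\int W^2d\rho_\e\le C$, $e_\e\le C$ and $e_\e\to0$. For each $s>0$,
\begin{equation}\label{eq:tail}
\rho_\e(K_s^c)\le e^{-(s-o(1))/\e}.
\end{equation}
\end{lemma}

\begin{proof}
Minimise over measures with a finite first moment. By \eqref{eq:coercive}, a centred minimising sequence has bounded first moments. On such a set $H$ and $I$ are weakly lower semicontinuous, so a minimiser $\rho_\e$ exists, and we centre it. Testing with the uniform law on $\bB_\e$ and using \eqref{eq:coercive}, we see that $e_\e$ and $I(\rho_\e)$ are bounded and tend to $0$. By Jensen's inequality and doubling, $V=W*\rho_\e$ satisfies $W\le V\le C(1+W)$.

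Let $\kappa=Z_\e^{-1}e^{-V/\e}$ be the Gibbs probability of $V$. Expand the inequality $\cF_\e((1-\theta)\rho_\e+\theta\kappa)\ge e_\e$ as $\theta\downarrow0$, using the convexity of $H$. This gives $\e H(\kappa)+\int Vd\kappa\ge\e H(\rho_\e)+\int Vd\rho_\e$, that is, $H(\rho_\e|\kappa)\le0$. So $\rho_\e=\kappa\in\cP_2(\bR^d)$.

Integrating over $\bB_1$ gives $Z_\e\ge e^{-C/\e}$. Hence $\rho_\e\le e^{-(W-C)/\e}$, which bounds $\int W^2d\rho_\e$. By \eqref{eq:conv}, $Z_\e\ge|K_\eta|e^{-(2\eta+o(1))/\e}$ for every $\eta>0$. Since $\int_{K_s^c}e^{-W/\e}\le e^{s-s/\e}\int e^{-W}$, we obtain \eqref{eq:tail}.
\end{proof}

Integrating $\log\rho_\e$ against $\rho_\e$ gives
\begin{equation}\label{eq:Z}
-\e\log Z_\e=\e H(\rho_\e)+2I(\rho_\e).
\end{equation}

\subsection{Upper and lower bounds}

\begin{prop}\label{prop:upper}
If $A$ is a Borel set with $q=\rho_\e(A^c)\le\frac12$, then
\begin{equation}\label{eq:upper}
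\cE_\e\big(\rho_\e(\cdot|A)\big)\le-\e\log(1-q)+Cq^{3/2}.
\end{equation}
Consequently, for $s>0$ and $z\in\cD_s$ there are $\nu^\e\in\cP_2(\cD)$ with $\bW(\nu^\e,\delta_z)\to0$ and $\cE_\e(\nu^\e)\le e^{-(s-o(1))/\e}$.
\end{prop}

\begin{proof}
We may assume $q>0$. Let $\nu=\rho_\e(\cdot|A)$ and $\kappa=\rho_\e(\cdot|A^c)$, so that $\nu-\rho_\e=q(\nu-\kappa)$. By the formula for $\rho_\e$ and \eqref{eq:Z},
\[
\cE_\e(\nu)=\e H(\nu|\rho_\e)+\frac12\iint W(x-y)\,d(\nu-\rho_\e)^{\otimes2}\le-\e\log(1-q)+q^2\big(I(\nu)+I(\kappa)\big).
\]
Doubling and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:Ikappa}
I(\kappa)\le C\Big(1+\int Wd\kappa\Big)\le Cq^{-1/2},
\end{equation}
and likewise $I(\nu)\le C$. This proves \eqref{eq:upper}. For the last claim translate $\rho_\e(\cdot|K_s)$ by $z$ and use \eqref{eq:tail}.
\end{proof}

Now let $\mu$ and $\kappa$ be mutually singular with finite free energy, and let $\theta\in(0,1)$. The entropy of $(1-\theta)\mu+\theta\kappa$ equals $(1-\theta)H(\mu)+\theta H(\kappa)+\theta\log\theta+(1-\theta)\log(1-\theta)$. The free energy of this mixture is at least $e_\e$. Expanding it, and using $W\geq0$ and $-\log(1-\theta)\ge\theta$, we get
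\begin{equation}\label{eq:mix}
\cE_\e(\mu)\ge\e\theta(1-\theta)+\theta\Big[\cF_\e(\mu)+(1-\theta)I(\mu)-\e H(\kappa)-\e\log\theta-\int W*\mu\,d\kappa-\theta I(\kappa)\Big].
\end{equation}

For the scaling argument in Section \ref{sec:escape} we let the domain vary. We write $\cD^\e\downarrow\cD$ if the sets $\cD^\e\supset\cD$ are closed and convex, and each compact set disjoint from $\cD$ is disjoint from $\cD^\e$ for small $\e$. The main case is $\cD^\e=\cD$.

\begin{prop}\label{prop:lower}
Let $\cD^\e\downarrow\cD$, $s>0$, and $\mu^\e\in\cP_2(\cD^\e)$ with $\cE_\e(\mu^\e)\le Ce^{-s/\e}$. Then $I(\mu^\e)\to0$, and every cluster point of $\bar\mu^\e$ lies in $\cD_s$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:coercive}. Suppose that $\bar\mu^\e\to m\notin\cD_s$ along a subsequence. The set $K_s$ is the closure of $\{W<s\}$ and $\cD$ is closed. So there are $\delta>0$ and a closed ball, disjoint from $\cD$, on which $W(\cdot-m)\le s-3\delta$. Let $\kappa$ be the uniform law on this ball and $\theta=e^{-(s-\delta)/\e}$. For small $\e$, $\kappa$ and $\mu^\e$ are mutually singular. By \eqref{eq:conv}, $\int W*\mu^\e d\kappa\le s-3\delta+o(1)$. The bracket in \eqref{eq:mix} is therefore at least $2\delta-o(1)$. Thus $\cE_\e(\mu^\e)\ge\delta e^{-(s-\delta)/\e}$ for small $\e$, a contradiction.
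\end{proof}

\section{Slow motion of the barycentre}\label{sec:slow}

This section contains the two main results. The first concerns low temperature and is proved in Sections \ref{sec:criterion} and \ref{sec:proofmain}. The second, in Section \ref{sec:escape}, concerns fixed temperature. We use the time change
\[
t_\e(s)=e^{s/\e}-1 .
\]

\subsubsection*{Main result: convergence to the sweeping process}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, let $\mu^\e$ be solutions of \eqref{eq:PDE}, and let $\gamma$ denote the sweeping path from $x_0\in\cD$.
\begin{enumerate}[(i)]
\item If $\bW(\mu_0^\e,\delta_{x_0})\to0$, then for every $S<s_*$
\begin{equation}\label{eq:main}
\lim_{\e\to0}\ \sup_{0\le s\le S}\bW\big(\mu^\e_{t_\e(s)},\delta_{\gamma(s)}\big)=0 .
\end{equation}
\item If moreover $\cD$ is bounded and has a single centre $x_*$, set $\gamma(s)=x_*$ for $s\ge s_*$. Then \eqref{eq:main} holds with the supremum over all $s\ge0$.
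\item Suppose that $W$ is radial or that $\cD$ is bounded, and let $\mu^\e_0=\mu_0\in\cP_2(\cD)$ be arbitrary. There is $x_0\in\cD$, equal to $\bar\mu_0$ when $W$ is radial, for which the conclusions of (i) and (ii) hold with the suprema restricted to $s\ge\delta$, for any $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\cD$ be a triangle and $W(x)=|x|^3/3$. The swarm first collapses onto its barycentre $x_0$. It then moves perpendicularly away from the nearest side until it meets an angle bisector, and follows the bisector to the incentre. For $h$ between $\dist(x_0,\partial\cD)$ and the inradius, it reaches distance $h$ from the boundary at time $\exp\big((h^3/3+o(1))/\e\big)$.
\end{example}

\subsection{A convergence criterion}\label{sec:criterion}

The next lemma will be applied to the particle system as well.

\begin{lemma}\label{lem:criterion}
Let $0<S\le s_*$, and let $(\pi^\e_s)_{0\le s<S}$ be families in $\cP_2(\bR^d)$ with $\bW(\pi_0^\e,\delta_{x_0})\to0$, where $x_0\in\cD$. Suppose that for every $s\in(0,S)$:
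\begin{enumerate}[(A)]
\item for each $s'>s$ and $z\in\cD_{s'}$, we have $\bW(\pi^\e_{u'},\delta_z)\le\bW(\pi^\e_u,\delta_z)+o(1)$ uniformly in $0\le u\le u'\le s$;
\item every cluster point of $\bar\pi^\e_s$ lies in $\cD_s$.
\end{enumerate}
Then $\bW(\pi^\e_s,\delta_{\gamma(s)})\to0$ locally uniformly on $[0,S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, $\bigcup_{s'>s}\cD_{s'}$ is dense in $\cD_s$, so (A) holds for each $z\in\cD_s$. Taking $u=0$ bounds the second moments. From any sequence $\e\to0$ we can thus extract a subsequence along which $\bar\pi^\e_s\to g(s)$ and $\Var(\pi_s^\e)\to v(s)$ for all dyadic $s\in[0,S)$. We have $g(0)=x_0$, $v(0)=0$ and $g(s)\in\cD_s$. By \eqref{eq:dirac},
\begin{equation}\label{eq:fejer}
v(s)+|g(s)-z|^2\le v(u)+|g(u)-z|^2\qquad\text{for }u\le s,\ z\in\cD_s .
\end{equation}

In particular $g$ is locally bounded and $v(s)\le v(u)+\dist(g(u),\cD_s)^2$. For $u>0$, sum this inequality over a dyadic partition of $[u,s]$ of mesh $h$. By Lemma \ref{lem:sweep}(a) the squared distances add up to $O(h)$, so $v(s)\le v(u)$. Also $v(u)\le\dist(x_0,\cD_u)^2$, which tends to $0$ as $u\downarrow0$. Hence $v=0$. Then \eqref{eq:fejer} says that $g$ is a sweeping path, and $g=\gamma$ by Lemma \ref{lem:sweep}(b). This proves convergence at dyadic times.

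Finally, let $u<u'$ be dyadic. Applying (A) with $z=\gamma(u')$ gives $\bW(\pi^\e_s,\delta_{\gamma(u')})\le|\gamma(u)-\gamma(u')|+o(1)$ uniformly in $s\in[u,u']$. As $\gamma$ is continuous, the convergence is locally uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}[Proof of (i) and (ii)]
We prove (i) more generally for solutions in domains $\cD^\e\downarrow\cD$. Let $0<s<s'$ and $z\in\cD_{s'}$. Proposition \ref{prop:upper} gives $\nu^\e\in\cP_2(\cD)$ with $\bW(\nu^\e,\delta_z)\to0$ and $e^{s/\e}\cE_\e(\nu^\e)\to0$. By \eqref{eq:EVI}, uniformly in $0\le u<t\le t_\e(s)$,
\begin{equation}\label{eq:key}
\bW(\mu^\e_t,\nu^\e)^2+2(t-u)\,\cE_\e(\mu^\e_t)\le\bW(\mu^\e_u,\nu^\e)^2+o(1).
\end{equation}
Dropping the energy gives condition (A) for $\pi^\e_s=\mu^\e_{t_\e(s)}$. Dropping the first term and taking $u=0$ gives $\cE_\e(\pi^\e_s)\le Ce^{-s/\e}$, so (B) follows from Proposition \ref{prop:lower}. Lemma \ref{lem:criterion} yields (i).

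For (ii), fix $S\in(0,s_*)$. The free energy decreases, so $\cE_\e(\mu^\e_t)\le Ce^{-S/\e}$ for all $t\ge t_\e(S)$. By Proposition \ref{prop:lower} and the compactness of $\cD$, any cluster point of these measures as $\e\to0$ is a Dirac mass at a point of $\cD_S$. Also $\gamma(s)\in\cD_S$ for $s\ge S$. The diameter of $\cD_S$ tends to $0$ as $S\uparrow s_*$, which proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Solutions and sweeping paths are $1$-Lipschitz in their initial data, so we may assume that $\mu_0$ has compact support. Let $\sigma$ be the solution with $\e=0$ started from $\mu_0$.

\textbf{Step 1.} We show that $\sigma_t$ converges to a Dirac mass. Suppose first that $W$ is radial, and let $A$ be the convex hull of the support of $\mu_0$. Let $\mu\in\cP_2(A)$. Projecting a measure $\nu$ onto $A$ does not increase $I(\nu)$, and strictly decreases $\bW(\mu,\nu)$ unless $\nu(A)=1$. So the minimiser in the scheme of Theorem \ref{thm:AGS} is carried by $A$, and it minimises over all of $\cP_2(\bR^d)$. As $I$ is translation invariant, it has the same barycentre as $\mu$. Hence $\sigma_t\in\cP_2(A)$ and $\bar\sigma_t=\bar\mu_0$.

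In both cases of the statement, the $\sigma_t$ are thus carried by a fixed compact set. Testing \eqref{eq:EVI} against $\delta_z$, $z\in\cD$, shows that $I(\sigma_t)\le C/t$ and that $\bW(\sigma_t,\delta_z)$ is non-increasing. The first fact gives a cluster point $\delta_{x_0}$, and the second gives $\sigma_t\to\delta_{x_0}$.

\textbf{Step 2.} We show that $\mu^\e_T\to\sigma_T$ for fixed $T$. Let $\sigma^\e_t\in\cP_2(\cD)$ be the law of $(1-\e)Y+\e Y'$, where $Y\sim\sigma_t$ and $Y'$ is independent and uniform on a fixed ball in $\cD$. Its density is at most $C\e^{-d}$. Hence $\bW(\sigma^\e_t,\sigma_t)\to0$ and $\cF_\e(\sigma_t^\e)\le I(\sigma_t)+o(1)$. By \eqref{eq:EVI} with $\nu=\sigma^\e_0$, the measures $\mu^\e_t$, $t\le T$, have bounded second moments, so $\cF_\e(\mu^\e_t)\ge I(\mu^\e_t)-C\e$.

Let $t_k=kT/n$ and test \eqref{eq:EVI} for $\mu^\e$ against $\sigma^\e_{t_k}$. We obtain the hypothesis of Lemma \ref{lem:compare} with $G=I$, $y=\sigma$, $x_k=\mu^\e_{t_k}$ and $r_k=o(1)$. Therefore $\limsup_\e\bW(\mu^\e_T,\sigma_T)^2\le2TI(\mu_0)/n$ for every $n$.

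\textbf{Step 3.} By Steps 1 and 2 there are times $T_\e\le1/\e$ with $\bW(\mu^\e_{T_\e},\delta_{x_0})\to0$. Apply (i) and (ii) to the solutions restarted at $T_\e$. For $s\ge\delta$ we have $t_\e(s)-T_\e=t_\e(s-o(1))$ uniformly in $s$, and the continuity of $\gamma$ finishes the proof.
\end{proof}

\subsection{The escape rate at fixed temperature}\label{sec:escape}

The recession cone of $\cD$ is $\cC=\{v:\cD+v\subset\cD\}$.

\begin{theorem}\label{thm:escape}
Let Assumption \ref{ass:main} hold with $W$ positively homogeneous of degree $p\ge1$, and suppose that $\cC$ has non-empty interior. Let $\xi\ne0$ be the point of least norm in $\cC_1=\{z:z+K_1\subset\cC\}$. For every $\e>0$ and every $\mu_0\in\cP_2(\cD)$, the solution of \eqref{eq:PDE} satisfies
\[
\lim_{t\to\infty}\int\Big|\frac{x}{(\e\log t)^{1/p}}-\xi\Big|^2d\mu_t(x)=0 .
\]
\end{theorem}

For $W(x)=|x|^p/p$ in a half-space, the distance from the barycentre to the wall is thus asymptotic to $(p\,\e\log t)^{1/p}$. In a planar wedge the swarm leaves along the bisector, wherever it starts.

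\begin{proof}
After a translation, $0\in\cD$. The sets $\cD/R$ then decrease to $\cC$ as $R\to\infty$. Let $\tilde\mu_\tau$ be the image of $\mu_{R^{2-p}\tau}$ under $x\mapsto x/R$, and set $\tilde\e=\e R^{-p}$. Under this dilation $\bW^2$ is divided by $R^2$, and $\cF_\e$ becomes $R^p\cF_{\tilde\e}$ plus a constant. By \eqref{eq:EVI} and Lemma \ref{lem:compare}, $\tilde\mu$ is the solution in $\cD/R$ at temperature $\tilde\e$. Moreover $\bW(\tilde\mu_0,\delta_0)\to0$ as $R\to\infty$.

The eroded sets of $\cC$ are $\cC_s=s^{1/p}\cC_1$ for $s>0$, so $s_*=\infty$. If $z\in\cC_s$ then $\langle z,\xi\rangle\ge s^{1/p}|\xi|^2$, so $r\mapsto|r\xi-z|$ is non-increasing on $[0,s^{1/p}]$. Hence $s\mapsto s^{1/p}\xi$ is the sweeping path from $0$.

Take $R=(\e\log t)^{1/p}$ and $\tau=R^{p-2}t$. Then $\tilde\e=1/\log t$ and $\tilde\e\log(1+\tau)\to1$ as $t\to\infty$. Theorem \ref{thm:main}(i), in the form proved for $\cD/R\downarrow\cC$, gives $\bW(\tilde\mu_\tau,\delta_\xi)\to0$.
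\end{proof}

\section{The sharp law of motion}\label{sec:sharp}

Theorem \ref{thm:main} gives travel times up to factors $e^{o(1)/\e}$. We now remove this loss. In this section and the next we add the following condition.

\begin{assumption}\label{ass:hess}
$W$ is $C^2$ and $\lambda\le\nabla^2W\le\Lambda$ for some $0<\lambda\le\Lambda<\infty$.
\end{assumption}

Then \eqref{eq:BE} applies to $\rho_\e$ with $\ell=\lambda/\e$. By Pr\'ekopa's theorem the $C^1$ function
\[
U_\e(z)=-\e\log\rho_\e^z(\cD)
\]
is convex. The effective equation for the barycentre is its gradient flow,
\begin{equation}\label{eq:ODE}
\dot M_t=-\nabla U_\e(M_t)=-\frac{\e}{\rho_\e^{M_t}(\cD)}\int_{\partial\cD}\rho_\e(x-M_t)\,\n(x)\,dS(x).
\end{equation}
It satisfies \eqref{eq:EVI} in $\bR^d$ with $G=U_\e$. In this section the constants depend only on $W$.

\subsection{The exact cost of the boundary}

We use the transport inequality of \cite{CMV},
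\begin{equation}\label{eq:CMV}
\bW(\mu,\rho_\e^{\bar\mu})^2\le\tfrac2\lambda\,\cE_\e(\mu).
\end{equation}
To see it, let $(\mu_\theta)$ be the geodesic from $\rho_\e^{\bar\mu}$ to $\mu$. The barycentre is constant along it and $\cF_\e-\frac\lambda2\Var$ is displacement convex. So $0\le\cE_\e(\mu_\theta)\le\theta\cE_\e(\mu)-\frac\lambda2\theta(1-\theta)\bW(\mu,\rho^{\bar\mu}_\e)^2$, and we let $\theta\downarrow0$.

\begin{prop}\label{prop:exact}
There are $c,C>0$ such that the following holds for $\e\in(0,1]$.
\begin{enumerate}[(a)]
\item If $U_\e(z)\le c\e^3$, then $\nu_z=\rho_\e^z(\cdot|\cD)$ satisfies $\bW(\nu_z,\rho_\e^z)^2\le CU_\e(z)$ and $\cE_\e(\nu_z)\le U_\e(z)+C(U_\e(z)/\e)^{3/2}$.
\item If $\mu\in\cP_2(\cD)$ and $\cE_\e(\mu)\le c\e^3$, then $U_\e(\bar\mu)\le\cE_\e(\mu)+C(\cE_\e(\mu)/\e)^{3/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\e H(\nu_z|\rho^z_\e)=U_\e(z)$ and $\rho_\e^z(\cD^c)\le U_\e(z)/\e$, so (a) follows from \eqref{eq:BE} and \eqref{eq:upper}.

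For (b), translate so that $\bar\mu=0$. Put $E=\cE_\e(\mu)$, $q=\rho_\e(\cD^c)\in(0,1)$ and $\kappa=\rho_\e(\cdot|\cD^c)$. By \eqref{eq:CMV} there are $Y\sim\mu$ and $Y'\sim\rho_\e$ with $\bE|Y-Y'|^2\le CE$. Both are centred and have bounded second moments. Hence $|I(\mu)-I(\rho_\e)|\le C\sqrt E$ and, for every $x$,
\[
W*\mu(x)-W*\rho_\e(x)\le\bE\big\langle\nabla W(x-Y')-\nabla W(x),Y'-Y\big\rangle+\tfrac\Lambda2\bE|Y-Y'|^2\le C\sqrt E .
\]
Let $0<\theta\le q$. By \eqref{eq:Z},
\[
-\e H(\kappa)-\e\log\theta\ge-\e\int\log\rho_\e\,d\kappa=\int W*\rho_\e\,d\kappa-e_\e-I(\rho_\e).
\]
The bound \eqref{eq:Ikappa} holds for every $q\in(0,1)$, so $\theta I(\kappa)\le C\sqrt\theta$. Inserting these estimates in \eqref{eq:mix} gives
\[
E\ge\e\theta-C\theta\big(\sqrt E+\sqrt\theta\big)\qquad\text{for all }\theta\in(0,q].
\]
Small $\theta$ shows that $E>0$. If $q\ge2E/\e$, the choice $\theta=2E/\e$ gives $1\ge2-C(E/\e^3)^{1/2}$, which is false when $c$ is small. So $q<2E/\e$, and the choice $\theta=q$ gives $\e q\le E+C(E/\e)^{3/2}$. Finally $U_\e(0)=-\e\log(1-q)\le\e q+\e q^2$.
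\end{proof}

\subsection{The approximation result}

\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{ass:main} and \ref{ass:hess} hold. There is a constant $C$, depending only on $W$, with the following property. Let $\e\in(0,1]$ and $C\e^{-8}\le t_0<T\le\infty$, and let $\mu$ be a solution of \eqref{eq:PDE} such that
\begin{equation}\label{eq:room}
\min_{z\in\bR^d}\big\{\bW(\mu_0,\delta_z)^2+t\,U_\e(z)\big\}\le t^{1/8}\qquad\text{for all }t\in[t_0,T).
\end{equation}
Let $M$ solve \eqref{eq:ODE} with $M_{t_0}=\bar\mu_{t_0}$. Then
\[
\sup_{t_0\le t<T}\bW\big(\mu_t,\rho_\e^{M_t}\big)\le C\,t_0^{-1/16}.
\]
\end{theorem}

Condition \eqref{eq:room} holds in both regimes of Section \ref{sec:slow}. For fixed $\mu_0$, $0<\delta<S<s_*$ and small $\e$, it holds with $t_0=e^{\delta/\e}$ and $T=e^{S/\e}$: take $z\in\cD_{S'}$ with $S'>S$ and use \eqref{eq:tail}. The error is then $Ce^{-\delta/(16\e)}$. For fixed $\e$ and a recession cone with non-empty interior, it holds with $T=\infty$ and any large $t_0$, since the Gaussian tails of $\rho_\e$ allow $U_\e(z)\le1/t$ with $|z|^2=O(\log t)$.

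\begin{proof}
Write $m_t=\bar\mu_t$ and $U=U_\e$. The lower bound on $t_0$ ensures that Proposition \ref{prop:exact} applies whenever $U$ or $\cE_\e$ is $O(t_0^{-7/8})$.

\textbf{Step 1.} Let $t\in[t_0,T)$ and let $z$ attain the minimum in \eqref{eq:room}. Then $\cE_\e(\nu_z)\le Ct^{-7/8}$ and $\bW(\nu_z,\delta_z)\le C$. Testing \eqref{eq:EVI} against $\nu_z$ gives $\cE_\e(\mu_t)\le Ct^{-7/8}$, and $|m_u-z|\le Ct^{1/16}$ for $u\le t$. The same inequality for $M$, tested against $z$, gives $|M_u-z|\le Ct^{1/16}$ for $t_0\le u\le t$, and $U(M_t)\le Ct^{-7/8}$ if $t\ge2t_0$. If $t\le2t_0$, we use instead $U(M_t)\le U(m_{t_0})$ and Proposition \ref{prop:exact}(b). In summary,
\begin{equation}\label{eq:apriori}
\cE_\e(\mu_t)+U(M_t)\le Ct^{-7/8},\qquad|m_u-M_{u'}|\le Ct^{1/16}\quad\text{for }u,u'\in[t_0,t].
\end{equation}

\textbf{Step 2.} Fix $t\in(t_0,T)$ and define $t_{k+1}=\min\{t_k+t_k^{3/4},t\}$ until $t_n=t$. Let $\nu=\nu_{M_{t_k}}$ and $u\in\{t_k,t_{k+1}\}$. The distance between $\rho_\e^{m_u}$ and $\rho_\e^{M_{t_k}}$ is $|m_u-M_{t_k}|$. By \eqref{eq:CMV}, Proposition \ref{prop:exact}(a) and \eqref{eq:apriori}, these two measures are within $Ct_k^{-7/16}$ of $\mu_u$ and $\nu$ respectively. Hence
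\[
\big|\bW(\mu_u,\nu)^2-|m_u-M_{t_k}|^2\big|\le Ct_k^{-3/8}.
\]
Proposition \ref{prop:exact} and $\e^{-3/2}\le t_k^{3/16}$ also give
\[
\cE_\e(\nu)-\cE_\e(\mu_{t_{k+1}})\le U(M_{t_k})-U(m_{t_{k+1}})+Ct_k^{-9/8}.
\]
So \eqref{eq:EVI} implies the hypothesis of Lemma \ref{lem:compare} in $\bR^d$, with $G=U$, $y=M$, $x_k=m_{t_k}$ and $r_k=Ct_k^{-3/8}$.

\textbf{Step 3.} The sequence $U(M_{t_k})$ is non-negative and non-increasing, and $t_k^{3/4}-t_{k-1}^{3/4}\le t_k^{1/2}$. Lemma \ref{lem:compare} and a summation by parts give
\[
|m_t-M_t|^2\le2t_0^{3/4}U(M_{t_0})+2\sum_{0<k<n}t_k^{1/2}U(M_{t_k})+C\sum_{k<n}t_k^{-3/8}\le Ct_0^{-1/8}+C\int_{t_0}^\infty u^{-9/8}du\le Ct_0^{-1/8}.
\]
We conclude with \eqref{eq:CMV} and \eqref{eq:apriori}.
\end{proof}

\subsection{An example}

\begin{example}
Let $W(x)=|x|^2/2$ and $\cD=\{x_1\ge0\}$, and fix $\e\le1$. Then $\rho_\e$ is Gaussian with covariance $\e\,\mathrm{Id}$. Equation \eqref{eq:ODE} moves only the first coordinate, and it integrates to $\Psi(M_{t,1})-\Psi(M_{t_0,1})=t-t_0$, where $\Psi(h)\sim\sqrt{2\pi\e}\,h^{-1}e^{h^2/2\e}$ as $h\to\infty$. Take $t_0=\sqrt t$. Theorem \ref{thm:escape} gives $\Psi(M_{t_0,1})=o(t)$, so $\Psi(M_{t,1})\sim t$. By Theorem \ref{thm:sharp}, for every $\mu_0\in\cP_2(\cD)$,
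\[
\dist(\bar\mu_t,\partial\cD)^2=2\e\log t+\e\log\log t-\e\log\pi+o(1)\qquad\text{as }t\to\infty .
\]
\end{example}

\section{Uniform-in-time propagation of chaos}\label{sec:chaos}

We turn to the system \eqref{eq:PS}. Its empirical measure is denoted by $\mu^N_t$ and its barycentre by $\bar X_t$.

\begin{theorem}\label{thm:chaos}
Let Assumptions \ref{ass:main} and \ref{ass:hess} hold, with $\cD$ bounded. Let $N=N_\e$ satisfy $\e\log N\to a\in(0,\infty]$. Start all the particles at $x_0\in\cD$, and let $\mu^\e$ be the solution of \eqref{eq:PDE} from $\delta_{x_0}$.
\begin{enumerate}[(i)]
\item For $S<\min\{a,s_*\}$ we have $\sup_{s\le S}\bE|X^1_{t_\e(s)}-\gamma(s)|^2\to0$.
\item If $a\ge s_*$ and $\cD$ has a single centre, then $\sup_{t\ge0}\bE\,\bW(\mu^N_t,\mu^\e_t)^2\to0$.
\item If $a<s_*$, then for each $\tau>0$ the variable $\bar X_{N\tau/\e}$ converges in law to $Z_\tau$, where $Z$ is the Brownian motion with generator $\Delta$, normally reflected in $\cD_a$ and started at $\gamma(a)$. In particular
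\[
\liminf_{\e\to0}\ \sup_{t\ge0}\bE\,\bW(\mu^N_t,\mu^\e_t)^2>0 .
\]
\end{enumerate}
\end{theorem}

Section \ref{sec:staticN} gives the analogues of the static estimates, and the theorem is proved in Section \ref{sec:proofN}.

\subsection{Energy estimates for the particle system}\label{sec:staticN}

Write $x\in(\bR^d)^N$ as $(m,y)$, with $m=\frac1N\sum x_i$ and $y_i=x_i-m$, so that $|x|^2/N=|m|^2+|y|^2/N$. The drift in \eqref{eq:PS} is $-\nabla V_N$, where $V_N(x)=\frac1{2N}\sum_{i,j}W(x_i-x_j)$. This function depends only on $y$, and its Hessian is at least $\lambda$ on the subspace $\{\sum y_i=0\}$. Let $Q\propto e^{-V_N/\e}$ be the Gibbs probability on that subspace. It is even and exchangeable, and \eqref{eq:BE} applies to it with $\ell=\lambda/\e$.

For a law $P$ on $(\bR^d)^N$, let $\beta_P$ be the law of $m$, and define
\[
\cE_N(P)=\frac\e N\Big[H(\beta_P)+\int H\big(P(\cdot|m)\,\big|\,Q\big)\,d\beta_P(m)\Big].
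\]
By the chain rule for entropy, $\cE_N(P)$ differs from $\frac1N(\e H(P)+\int V_NdP)$ by a constant. By Theorem \ref{thm:AGS}, the laws $P_t$ of \eqref{eq:PS} therefore satisfy \eqref{eq:EVI} in $\cP_2(\cD^N)$ for $G=\cE_N$ and the distance $\bW_N=\bW/\sqrt N$. On $\cP_2(\cD^N)$ we have $H(\beta_P)\ge-\log|\cD|$, so $\cE_N\ge-C\e/N$.

\begin{lemma}\label{lem:one}
For each $s>0$ and each open ball $A\subset\bR^d$,
\[
Q(y_1\notin K_s)\le e^{-(s-o(1))/\e},\qquad Q(y_1\in A)\ge e^{-(\sup_AW+o(1))/\e}.
\]
\end{lemma}

\begin{proof}
Let $m'$ be the mean of $x_2,\dots,x_N$. Use the coordinates $w=x_1-m'=\frac N{N-1}y_1$ and $y'_j=x_j-m'$, $j\ge2$. The density of $w$ is proportional to
\[
g(w)=\int\exp\Big(-\frac1{N\e}\sum_{j\ge2}W(w-y_j')\Big)dQ'(y'),\qquad Q'\propto\exp\Big(-\frac1{2N\e}\sum_{i,j\ge2}W(y'_i-y'_j)\Big).
\]
Since $\sum y_j'=0$, we have $0\le\sum_jW(w-y'_j)-(N-1)W(w)\le\frac\Lambda2|y'|^2$. By \eqref{eq:BE}, $\int|y'|^2dQ'\le Nd\e/\lambda$. Jensen's inequality now gives
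\[
e^{-d\Lambda/2\lambda}\le g(w)\,e^{(1-1/N)W(w)/\e}\le1 .
\]
As $N\to\infty$, both claims follow by Laplace's method.
\end{proof}

\begin{lemma}\label{lem:upperN}
For $N\ge2$ and $\nu\in\cP_2(\bR^d)$ we have $\cE_N(\nu^{\otimes N})\le\cE_\e(\nu)+CN^{-1}\log N$.
\end{lemma}

\begin{proof}
Up to a constant independent of $\nu$, $\cE_N(\nu^{\otimes N})$ equals $\cF_\e(\nu)-I(\nu)/N$. As $I(\rho_\e)\le C$, it suffices to treat $P=\rho_\e^{\otimes N}$. Convolution decreases $H$, so $\e H(\beta_P)\le\e H(\rho_\e)+\e d\log N\le C\log N$.

The $i$-th component of $\e\nabla\log(Pe^{V_N/\e})$ is $\frac1N\sum_j\big(\nabla W(x_i-x_j)-\nabla W*\rho_\e(x_i)\big)$. Given $x_i$, the terms with $j\ne i$ are independent and centred under $P$. The mean square of this component is thus at most $C\Var(\rho_\e)/N\le C\e/N$. The last inequality in \eqref{eq:BE}, applied for each $m$, gives $\int H(P(\cdot|m)|Q)\,d\beta_P\le C$.
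\end{proof}

\begin{lemma}\label{lem:lowerN}
Let $0<s\le a$ be finite, and let $P^\e\in\cP_2(\cD^N)$ satisfy $\cE_N(P^\e)\le e^{-(s-o(1))/\e}$. Then $N^{-1}\int|y|^2dP^\e\to0$, and every cluster point of $\beta_{P^\e}$ is carried by $\cD_s$.
\end{lemma}

\begin{proof}
We have $H(\beta_{P^\e})\ge-C$ and $1/N\le e^{-(s-o(1))/\e}$. The transport inequality in \eqref{eq:BE} therefore gives
\begin{equation}\label{eq:fibre}
\int\frac1N\bW\big(P^\e(\cdot|m),Q\big)^2d\beta_{P^\e}(m)\le e^{-(s-o(1))/\e}.
\end{equation}
The first claim follows, since $\int|y|^2dQ\le Nd\e/\lambda$.

Under $P^\e(\cdot|m)$ each $m+y_i$ lies in $\cD$. So the integrand in \eqref{eq:fibre} is at least $\int\dist(m+y_1,\cD)^2dQ$. Let $m_0\notin\cD_s$. There are $\delta>0$, an open ball $A$ on which $W\le s-\delta$, and an open neighbourhood $O$ of $m_0$ such that $\dist(O+A,\cD)\ge\delta$. By Lemma \ref{lem:one}, the integrand is at least $\delta^2e^{-(s-\delta+o(1))/\e}$ on $O$. Hence $\beta_{P^\e}(O)\to0$.
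\end{proof}

\subsection{Proof of Theorem \ref{thm:chaos}}\label{sec:proofN}

\begin{proof}
\textbf{Step 1.} Let $0<s<\min\{a,s_*\}$, $s'>s$ and $z\in\cD_{s'}$, and take $\nu^\e$ from Proposition \ref{prop:upper}. By Lemma \ref{lem:upperN}, $\cE_N((\nu^\e)^{\otimes N})\le o(e^{-s/\e})$, and also $\e/N=o(e^{-s/\e})$. By exchangeability,
\[
\bW_N\big(P_t,(\nu^\e)^{\otimes N}\big)=\bW\big(\mathrm{Law}(X^1_t),\delta_z\big)+o(1)\qquad\text{uniformly in }t.
\]
As in \eqref{eq:key}, inequality \eqref{eq:EVI} gives condition (A) of Lemma \ref{lem:criterion} for $\pi^\e_s=\mathrm{Law}(X^1_{t_\e(s)})$, together with
\begin{equation}\label{eq:decayN}
\cE_N(P_t)\le Ce^{-s/\e}\qquad\text{for }t\ge t_\e(s).
\end{equation}
Since $\bE X^1_t=\bE\bar X_t$ and $\cD_s$ is convex, Lemma \ref{lem:lowerN} gives condition (B). This proves (i).

\textbf{Step 2.} If $a\ge s_*$, then \eqref{eq:decayN} holds for every $s<s_*$. By Lemma \ref{lem:lowerN}, $\bE\dist(X^1_t,\cD_s)^2\to0$ uniformly in $t\ge t_\e(s)$. Letting $s\uparrow s_*$, we see that (i) holds with the supremum over all $s\ge0$, where $\gamma$ is extended as in Theorem \ref{thm:main}(ii). That theorem and the identity $\bE\,\bW(\mu_t^N,\delta_z)^2=\bE|X^1_t-z|^2$ give (ii).

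\textbf{Step 3.} Let $a<s_*$. We pass to the limit in \eqref{eq:EVI}, in the manner of \cite{ASZ}. Put $\hat P_\tau=P_{N\tau/\e}$ and $G_N=\frac N\e\cE_N$. Then $\hat P$ satisfies \eqref{eq:EVI} for $G_N$ and $\bW_N$, and $G_N(P)\ge H(\beta_P)$.

Let $s>a$ and $\alpha\in\cP_2(\cD_s)$ with $H(\alpha)<\infty$. By Lemma \ref{lem:one} and a union bound, the event $\Omega=\{y_i\in K_s\text{ for all }i\}$ satisfies $Q(\Omega)\to1$. The law $P_\alpha=\alpha\otimes Q(\cdot|\Omega)$ is carried by $\cD^N$, and
\[
G_N(P_\alpha)\to H(\alpha),\qquad N^{-1}\int|y|^2dP_\alpha\to0 .
\]
Testing against $P_\alpha$ gives $G_N(\hat P_\tau)\le C(1+1/\tau)$. So Lemma \ref{lem:lowerN} applies to $\hat P_\tau$ at the level $a$, and in particular $\bW_N(\hat P_\tau,P_\alpha)=\bW(\beta_{\hat P_\tau},\alpha)+o(1)$.

\textbf{Step 4.} Fix $\tau>0$. Extract a subsequence along which $\beta_{\hat P_r}\to\beta_r\in\cP_2(\cD_a)$ for all positive rational multiples $r$ of $\tau$. For two such times $r<r'$, the lower semicontinuity of $H$ gives
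\begin{equation}\label{eq:limitEVI}
\bW(\beta_{r'},\alpha)^2-\bW(\beta_r,\alpha)^2\le2(r'-r)\big(H(\alpha)-H(\beta_{r'})\big).
\end{equation}
This also holds for $r=0$ with $\beta_0=\delta_{\gamma(a)}$. Indeed, for $u<a$ we may start \eqref{eq:EVI} at the time $t_\e(u)=o(N/\e)$, use (i), and then let $u\uparrow a$.

Inequality \eqref{eq:limitEVI} extends to every $\alpha\in\cP_2(\cD_a)$. To see this, replace $\alpha$ by its image under $x\mapsto(1-\theta)x+\theta z$, with $z$ interior to some $\cD_S$, $S>a$. By Lemma \ref{lem:sweep}(a) the image is carried by some $\cD_s$ with $s>a$, and its entropy is $H(\alpha)-d\log(1-\theta)$. Now let $\theta\downarrow0$.

By Lemma \ref{lem:compare}, $\beta_\tau$ is the value at time $\tau$ of the gradient flow of $H$ in $\cP_2(\cD_a)$ from $\delta_{\gamma(a)}$. By Theorem \ref{thm:AGS} this is the law of $Z_\tau$. The last claim of (iii) follows from $\bE\,\bW(\mu^N_t,\mu^\e_t)^2\ge\bE|\bar X_t-\bE\bar X_t|^2$.
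\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:sweep}}\label{app:sweep}

(a) By convexity $K_u\subset K_s\subset\frac suK_u$ for $0<u\le s$, and $K_s$ shrinks to $\{0\}$ as $s\downarrow0$. This gives the regularity of $s\mapsto K_s$. For $\theta$ as in the statement,
\[
K_s\subset K_u+\theta\bB_r\subset(1-\theta)K_u+\theta(K_S+\bB_r).
\]
Hence $(1-\theta)x+\theta z+K_s\subset(1-\theta)\cD+\theta\cD=\cD$. This proves \eqref{eq:dist} when $d_H(K_u,K_s)\le r$. Otherwise \eqref{eq:dist} holds because $z\in\cD_s$.

(b) We first construct a path by Moreau's catching-up scheme. On the grid of mesh $2^{-n}$, let $\gamma_n(0)=x_0$ and let $\gamma_n(s)$ be the projection of $\gamma_n(s-2^{-n})$ onto $\cD_s$. Projections are $1$-Lipschitz and the sets decrease, so $\gamma_n$ is a sweeping path on the grid. These paths are locally bounded uniformly in $n$, and a diagonal extraction gives a sweeping path on the dyadic rationals.

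For any sweeping path, choosing for $z$ the projection of $\gamma(u)$ onto $\cD_s$ gives $|\gamma(s)-\gamma(u)|\le2\dist(\gamma(u),\cD_s)$. With \eqref{eq:dist}, this proves the stated regularity in $s$, and shows that a path on the dyadic rationals extends continuously. The extension is a sweeping path: approximate $s$ from above to check $\gamma(s)\in\cD_s$, and from below to check the inequality. Differentiating that inequality from the left gives $\langle\dot\gamma(s),\gamma(s)-z\rangle\le0$ for $z\in\cD_s$, which is the normal cone condition.

It remains to compare two sweeping paths $\gamma$ and $\tilde\gamma$ on $[0,S]$, $S<s_*$. Let $z+\bB_r\subset\cD_S$ and $u<s\le S$. Write $x=\gamma(u)$, $x'=\gamma(s)$, $y=\tilde\gamma(u)$ and $y'=\tilde\gamma(s)$. If $y\neq y'$, Definition \ref{def:sweep} at the point $z+r(y-y')/|y-y'|$ gives $2r|y-y'|\le|y-z|^2-|y'-z|^2$. So $\tilde\gamma$ has finite length on $[0,S]$. Let $\hat x$ be the projection of $x$ onto $\cD_s$. Since $y'$ and $\hat x$ lie in $\cD_s$,
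\begin{align*}
|x'-y'|^2-|x-y|^2&\le|x-y'|^2-|x-y|^2\\
&=|\hat x-y'|^2-|\hat x-y|^2+2\langle x-\hat x,y-y'\rangle\le2\dist(x,\cD_s)\,|y-y'| .
\end{align*}
Sum over a partition of $[0,S]$ and let its mesh tend to $0$. By \eqref{eq:dist} we get $|\gamma(S)-\tilde\gamma(S)|\le|\gamma(0)-\tilde\gamma(0)|$. This proves uniqueness and the Lipschitz dependence on $x_0$. \qed

\section{The law of the reflected equation as a gradient flow}

\begin{prop}\label{prop:ident}
Let Assumption \ref{ass:main} hold and let $\mu_0$ have finite moments of all orders. Suppose that $W$ is $C^1$ and that $|\nabla W(x)-\nabla W(y)|\le C|x-y|(1+|x|^r+|y|^r)$ for some $r>0$. Then the law of the solution of \eqref{eq:SDE} is the gradient flow of $\cF_\e$ in $\cP_2(\cD)$.
\end{prop}

\begin{proof}
We pass to the limit from the particle system, as in \cite{CDP}. By \cite[Section 3]{ADRST}, under these hypotheses \eqref{eq:SDE} has a unique solution. Moreover the particles \eqref{eq:PS}, started from $\mu_0^{\otimes N}$, can be coupled with independent copies $\tilde X^i$ of it so that $\bE|X^i_t-\tilde X^i_t|^2\to0$ as $N\to\infty$.

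The laws $P_t$ satisfy \eqref{eq:EVI} for $\bW_N$ and $G(P)=\frac1N(\e H(P)+\int V_NdP)$, with compactly supported test measures. For bounded $\cD$ this is Theorem \ref{thm:AGS}. Otherwise apply it in $\cD\cap\bB_R$ and let $R\to\infty$: the systems agree until a particle reaches $\partial\bB_R$, and their fourth moments are bounded uniformly in $R$ by convexity.

Test against $\nu^{\otimes N}$, where $\nu\in\cP_2(\cD)$ has compact support and finite entropy. Then $G(\nu^{\otimes N})\to\cF_\e(\nu)$, and the coupling gives $\bW_N(P_t,\nu^{\otimes N})\to\bW(\mathrm{Law}(X_t),\nu)$. Since $H(P_t)\ge NH(\mathrm{Law}(X^1_t))$, lower semicontinuity gives $\liminf_NG(P_t)\ge\cF_\e(\mathrm{Law}(X_t))$. So the law of $X$ satisfies \eqref{eq:EVI} for such $\nu$, and then for all $\nu$ by conditioning on large balls. Lemma \ref{lem:compare} completes the proof.
\end{proof}

\end{document}
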